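\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}_{\geq 0}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\true}{\mathit{true}}
\newcommand{\LTL}{\mathrm{LTL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Linear temporal specifications of multi-mode systems: unbounded zones, degrees of undecidability and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constant-rate multi-mode system (MMS) moves a point of $\R^d$ by switching freely between finitely many velocities. Blondin, Offtermatt and Sansfa\c{c}on-Buchanan showed that, with closed bounded polytopes as atomic propositions, model checking each syntactic fragment of linear temporal logic over MMS is P-complete, NP-complete or undecidable. They left the unbounded case open. We classify all 56 fragments over arbitrary convex polyhedra, which need be neither bounded nor closed. Each fragment is complete for P, NP, $\Sigma^0_1$ or $\Sigma^1_1$. The last two lower bounds hold for a fixed formula and a fixed system of dimension four, whereas the whole logic is decidable in dimension two.
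\end{abstract}

\section{Introduction}

A constant-rate multi-mode system (MMS) is a finite set of velocities, called modes, among which a scheduler may switch at any time. Alur, Trivedi and Wojtczak~\cite{ATW12} introduced the model and gave polynomial-time algorithms for staying forever in a bounded convex polytope, and for reaching a point within one. Krishna et al.~\cite{KKSTT17} showed that reachability becomes undecidable in the presence of polyhedral obstacles.

Blondin, Offtermatt and Sansfa\c{c}on-Buchanan~\cite{BOS23} unified these problems with a linear temporal logic (LTL) whose atomic propositions are convex polyhedra, called \emph{zones}. They considered the 56 fragments given by a subset of $\{\U,\F,\G,\land,\lor,\neg\}$ with at least one temporal operator. For closed and bounded zones, they proved that each fragment is P-complete, NP-complete or undecidable.

Boundedness excludes properties as simple as $\G\F(x_1 \geq 1)$ and $\G\F(x_1 \geq x_2)$. Some algorithms of~\cite{BOS23} tolerate unbounded zones, but not under $\G\F$, and the general case is posed there as future work. Moreover, the classification does not determine the degree of the undecidable fragments, and the reductions of~\cite{KKSTT17,BOS23} use a dimension that grows with the simulated machine.

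\paragraph*{Contribution}
We allow zones defined by any finite system of strict and non-strict linear inequalities, and we obtain a completeness result for every fragment.

\begin{theorem}\label{thm:main}
Let $X \subseteq \{\U,\F,\G,\land,\lor,\neg\}$ contain a temporal operator. Over arbitrary zones, model checking $\LTL(X)$ is
\begin{enumerate}
\item P-complete if $X$ is contained in $\{\F,\G,\neg\}$, $\{\F,\lor\}$ or $\{\G,\land\}$;
\item NP-complete if $X$ is $\{\F,\land\}$, $\{\F,\G,\land\}$ or $\{\F,\land,\lor\}$;
\item $\Sigma^0_1$-complete if $\{\U\} \subseteq X \subseteq \{\U,\F,\land,\lor\}$;
\item $\Sigma^1_1$-complete otherwise.
\end{enumerate}
All lower bounds hold for closed bounded zones. Those of items 3 and 4 hold for a fixed formula and a fixed MMS of dimension four, with the initial point as the only input.
\end{theorem}

The four cases contain 8, 3, 8 and 37 fragments. In particular, we show that staying forever in a finite union of closed bounded polytopes is $\Sigma^1_1$-complete, and hence is not even an arithmetical property. The dimension can be lowered by at most one:

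\begin{theorem}\label{thm:plane}
In dimension at most two, model checking is decidable for the whole logic over arbitrary zones.
\end{theorem}

We do not settle dimension three. We show that it is at least as hard as reachability for one-dimensional piecewise affine maps with nonzero slopes, whose decidability is a long-standing open question~\cite{AMPS12,GKO23}.

\paragraph*{Results}
The proofs have three parts.

\paragraph*{I)}
We show that $\G Z \land \bigwedge_i \G\F X_i$, and more generally every \emph{linear} formula, can be checked in polynomial time for arbitrary zones. The algorithm of~\cite{BOS23} looks for a cycle through the zones $X_i$, and such a cycle need not exist when they are unbounded. We instead follow the time spent in each mode, which either converges or diverges. This gives the P upper bounds. It also gives membership in NP for a class that contains both $\LTL(\F,\G,\land)$ and $\LTL(\F,\land,\lor)$. The P and NP lower bounds are those of~\cite{BOS23}.

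\paragraph*{II)}
We simulate guarded affine updates of $k$ variables by an MMS of dimension $k+2$, in time proportional to the size of each update. A contracting update repeated forever then takes finite time, which the semantics forbids. The MMS can therefore guess an arbitrary natural number without being able to guess forever. This yields $\Sigma^1_1$-hardness without any liveness operator.

\paragraph*{III)}
In the plane, we shorten paths in the product of an MMS with a B\"uchi automaton until reachability becomes definable in linear arithmetic.

\paragraph*{Further related work}
Our treatment of finite executions adapts that of~\cite{BOS23} to non-closed zones. It goes back to work on continuous Petri nets~\cite{FH15,BH17}. Linear formulas and the flattening of Section~\ref{sec:np} also come from~\cite{BOS23}.

Bergstr\"a\ss er et al.~\cite{BGLZ24} decide in NP whether a relation definable in existential linear real arithmetic has an infinite clique. Their witnesses combine a converging and a diverging direction, and so do ours in Proposition~\ref{prop:rec}. Their theorem offers another route to NP upper bounds, but it does not give polynomial time. We use it to prove Theorem~\ref{thm:plane}. Karimov, Ouaknine and Worrell~\cite{KOW26} recently decided the related problem of termination for real linear constraint loops, by a reduction to the existential theory of the reals. Benerecetti et al.~\cite{BFM24} check LTL on finite trajectories whose velocity ranges over a convex polyhedron, rather than over a finite set.

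Encoding two stacks by a planar piecewise affine map is classical~\cite{Moo90,KCG94}. For systems with piecewise-constant derivatives, reachability is decidable in dimension two and undecidable in dimension three~\cite{AMP95}. Each region of such a system prescribes its own velocity. In an MMS all modes are available everywhere, so the geometry of the zones has to exclude the unwanted ones. For real-time logics, $\Sigma^1_1$-hardness is usually obtained from an explicit recurrence condition~\cite{AH94}.

\paragraph*{Organization}
Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:p}, \ref{sec:np} and~\ref{sec:undec} treat the P-complete, NP-complete and undecidable fragments, and together prove Theorem~\ref{thm:main}. Section~\ref{sec:low} deals with dimensions two and three.

\section{Preliminaries}\label{sec:prelim}

We write $[a..b]$ for $\{a,\ldots,b\}$. Vectors are compared componentwise, and $\supp\lambda$ is the set of nonzero coordinates of $\lambda$. All inputs are rational. Completeness for $\Sigma^0_1$ (the computably enumerable sets) and for $\Sigma^1_1$ refers to computable many-one reductions.

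\subsection{Constant-rate multi-mode systems}

A $d$-dimensional \emph{MMS} is a finite nonempty set $M \subseteq \mathbb{Q}^d$ of \emph{modes}. For $\lambda \in \R^M$, let $M\lambda = \sum_{m \in M} \lambda(m)\, m$. A \emph{schedule} is a finite or infinite sequence $\pi = (\alpha_1,m_1)(\alpha_2,m_2)\cdots$ of \emph{steps} from $\R_{>0} \times M$. Its \emph{duration} is $\sum_i \alpha_i$, and it is \emph{non-Zeno} if this sum is infinite. Its \emph{support} is the set of modes it uses. The \emph{Parikh image} of a finite schedule maps each mode to the total time spent in it. For $t > 0$, the schedule $t\pi$ is obtained by multiplying every $\alpha_i$ by $t$.

From a point $x$, a schedule induces an \emph{execution}: the continuous function $\sigma$ with $\sigma(0) = x$ that moves with velocity $m_1$ for time $\alpha_1$, then with velocity $m_2$ for time $\alpha_2$, and so on. We write $x \to^*_Z y$ if some finite, possibly empty, schedule leads from $x$ to $y$ and its execution stays in $Z$, endpoints included.

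\subsection{Zones and temporal logic}

A \emph{zone} $Z \subseteq \R^d$ is given by a finite system $Ax \leq b \land A'x < b'$. Zones are intersected by joining their systems. We define $\overline{Z}$ by $Ax \leq b \land A'x \leq b'$, and $\rec Z$ by $Ax \leq 0 \land A'x \leq 0$. For all $p \in Z$, $q \in \overline{Z}$, $v \in \rec Z$ and $t \in (0,1]$, we have
\begin{equation}\label{eq:mix}
tp + (1-t)q + v \in Z.
\end{equation}

Formulas are built from $\true$ and zones with $\neg,\land,\lor,\F,\G$ and $\U$. Those that only use operators from $X$ form $\LTL(X)$. For an execution $\sigma$ with domain $\Rn$, we let $\sigma,\tau \models Z$ iff $\sigma(\tau) \in Z$. We let $\sigma,\tau \models \psi \U \psi'$ iff there is a \emph{witness} $\tau' \geq \tau$ such that $\psi'$ holds at $\tau'$ and $\psi$ holds throughout $[\tau,\tau')$. Boolean operators are as usual, $\F\psi$ means $\true \U \psi$, and $\G\psi$ means $\neg\F\neg\psi$. We write $\sigma \models \varphi$ for $\sigma,0 \models \varphi$.

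The \emph{model-checking problem} asks whether $x \models_M \varphi$, that is, whether some non-Zeno schedule induces from $x$ an execution that satisfies $\varphi$. Apart from the strict inequalities, these are the definitions of~\cite{BOS23}.

\subsection{Connection with B\"uchi automata}

Fix a formula $\varphi$. A \emph{cell} is a maximal nonempty set of points on which $a \cdot x - b$ has constant sign (negative, zero or positive) for every inequality $a \cdot x \leq b$ or $a \cdot x < b$ of $\varphi$. Cells are zones, and they partition $\R^d$.

Let $0 = \tau_0 < \tau_1 < \cdots$ be an unbounded sequence such that $\sigma$ stays in a single cell $c_i'$ on each interval $(\tau_i,\tau_{i+1})$. Let $c_i$ be the cell of $\sigma(\tau_i)$. We call $(c_0,c_0')(c_1,c_1')\cdots$ a \emph{trace} of $\sigma$. A segment either lies in a given hyperplane or meets it at most once. So every non-Zeno schedule yields a trace once each step is split into finitely many steps.

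\begin{lemma}\label{lem:buchi}
One can compute a B\"uchi automaton $\mathcal{A}_\varphi$ such that, for every execution $\sigma$ and every trace $w$ of $\sigma$, we have $\sigma \models \varphi$ iff $\mathcal{A}_\varphi$ accepts $w$.
\end{lemma}

\begin{IEEEproof}
Call the sets $\{\tau_i\}$ and $(\tau_i,\tau_{i+1})$ \emph{pieces}. By induction, each subformula has a constant truth value on each piece, and this value is first-order definable over $w$. Indeed, $\psi \U \psi'$ holds at a time of piece $I$ iff either $\psi'$ holds on $I$, or there is a later piece $J$ such that $\psi'$ holds on $J$, $\psi$ holds on all pieces from $I$ up to but excluding $J$, and $\psi$ also holds on $J$ if $J$ is an open interval. The other cases are immediate. B\"uchi's theorem~\cite{Buc62} turns the resulting sentence into an automaton.
\end{IEEEproof}

\section{P-complete fragments}\label{sec:p}

A formula is \emph{linear} if it is generated by
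\[
\psi ::= Z \land \psi \;\mid\; Z \U (Z \land \psi) \;\mid\; \G Z \land \bigwedge_{i=1}^{k} \G\F X_i,
\]
where $k \geq 0$, and the same zone appears twice in the second rule. Up to intersecting zones, this covers the linear formulas of~\cite{BOS23}. They are handled there when all zones are closed and all $X_i$ are bounded.

\begin{theorem}\label{thm:linear}
Model checking linear formulas over arbitrary zones is in P.
\end{theorem}

We first derive item 1 of Theorem~\ref{thm:main} from this result. Since $\LTL(\F)$ and $\LTL(\G)$ are P-hard for closed bounded zones~\cite{BOS23}, only the upper bounds are needed.

\begin{theorem}\label{thm:p}
Over arbitrary zones, model checking is in P for $\LTL(\F,\lor)$, $\LTL(\G,\land)$ and $\LTL(\F,\G,\neg)$.
\end{theorem}

\begin{IEEEproof}
We identify $\true$ with the zone $\R^d$. Then $Z$, $\F Z$, $Z \land \G Z'$, $\F\G Z$ and $\G\F Z$ are all equivalent to linear formulas. A formula of $\LTL(\F,\lor)$ simplifies to a disjunction of formulas $Z$ and $\F Z$, which we check separately. A formula of $\LTL(\G,\land)$ simplifies to $Z \land \G Z'$.

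In $\LTL(\F,\G,\neg)$, we push negations inwards and apply $\F\F \equiv \F$, $\G\G \equiv \G$, $\F\G\F \equiv \G\F$ and $\G\F\G \equiv \F\G$. Besides the formulas above and the trivial case $\neg Z$, four formulas remain. For each mode $m$, compute the interval $I_m = \{\tau \geq 0 : x + \tau m \in Z\}$. We claim that:
\begin{itemize}
\item $x \models_M \F\neg Z$ iff some $I_m$ differs from $\Rn$;
\item $x \models_M \G\F\neg Z$ iff $x \models_M \F\G\neg Z$ iff some $I_m$ is bounded (possibly empty);
\item $x \models_M \G\neg Z$ iff some $I_m$ is empty.
\end{itemize}
Each condition is sufficient, by using $m$ forever. For necessity, note that $\sigma(\tau)$ is always a convex combination of the points $x + \tau m$. So $\sigma(\tau) \in Z$ whenever $\tau$ belongs to every $I_m$, which settles the first two items.

For the third we argue as in~\cite{BOS23}. Suppose that $x \notin Z$ and that each $I_m$ contains some $\alpha_m$, necessarily positive. Let $\nu_\tau$ be the Parikh image of a non-Zeno schedule up to time $\tau$. By continuity, $\sum_m \nu_\tau(m)/\alpha_m = 1$ for some $\tau$. Then $\sigma(\tau)$ is a convex combination of the points $x + \alpha_m m$, so it lies in $Z$.
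\end{IEEEproof}

\subsection{A polynomial-time logic}

A \emph{support formula} is an existentially quantified conjunction of strict and non-strict linear inequalities, and of implications $u > 0 \rightarrow v > 0$ between variables that are constrained to be non-negative. Such formulas can compare the supports of non-negative vectors. They fall within the logic of Blondin and Haase~\cite{BH17}, and we recall why they are tractable.

\begin{proposition}[\cite{BH17}]\label{prop:logic}
Satisfiability of support formulas is in P.
\end{proposition}

\begin{IEEEproof}
Let $L$ be the system of inequalities, and reject if $L$ is infeasible. Otherwise, compute by linear programming the set $V$ of those variables of the implications that are positive in some solution of $L$. If an implication has $u \in V$ and $v \notin V$, then $u = 0$ in every solution of the formula. We add this equation to $L$ and repeat, which shrinks $V$. If there is no such implication, we accept: an average of solutions of $L$ is positive on all of $V$, and so it satisfies every implication.
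\end{IEEEproof}

\subsection{Expressing $\to^*_Z$ by a support formula}

Fix a zone $Z$. A set $S \subseteq M$ is \emph{fireable from $x$} if some finite schedule with support $S$ stays in $Z$ when started in $x$. It is \emph{fireable to $y$} if some finite schedule with support $S$ stays in $Z$ and ends in $y$. A point $z$ is \emph{$S$-inner} if $z + v \in Z$ for all sufficiently small $v \in \spn S$.

\begin{lemma}\label{lem:inner}
Let $S$ be fireable from $x$, and let $\varepsilon > 0$. Some schedule leads within $Z$ from $x$ to an $S$-inner point, and consists of exactly one step, of duration at most $\varepsilon$, for each mode of $S$.
\end{lemma}

\begin{IEEEproof}
Let $\pi$ witness fireability. List its modes as $m_1,\ldots,m_k$ in order of first use, and let $S_j = \{m_1,\ldots,m_j\}$. The point $z_0 = x$ is $\emptyset$-inner. Suppose that we have reached an $S_{j-1}$-inner point $z_{j-1} \in x + \spn S_{j-1}$.

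The first use of $m_j$ in $\pi$ gives $u \in x + \spn S_{j-1}$ and $\alpha > 0$ with $u + \alpha m_j \in Z$. For small $\eta > 0$, the point $z' = z_{j-1} - \eta(u - z_{j-1})$ is in $Z$. With $\beta = \eta\alpha/(1+\eta)$, convexity yields
\[
z_{j-1} + \beta m_j = \frac{z' + \eta(u + \alpha m_j)}{1+\eta} \in Z.
\]
We take $\eta$ so small that $\beta \leq \varepsilon$, and move to $z_j = z_{j-1} + (\beta/2) m_j$. The zone $Z$ contains the convex hull of $z_{j-1} + \beta m_j$ and of a neighborhood of $z_{j-1}$ in $z_{j-1} + \spn S_{j-1}$. Hence $z_j$ is $S_j$-inner.
\end{IEEEproof}

\begin{lemma}\label{lem:bridge}
Let $\lambda \in \Rn^M$ and $y = x + M\lambda$. Some schedule with Parikh image $\lambda$ leads from $x$ to $y$ within $Z$ iff $S = \supp\lambda$ is fireable from $x$ and to $y$.
\end{lemma}

\begin{IEEEproof}
Necessity is clear, and so is the case $S = \emptyset$. Let $\varepsilon = \min_{m \in S} \lambda(m)/2$. Apply Lemma~\ref{lem:inner} at $x$, and with time reversed at $y$. This gives $x \to^*_Z x'$ and $y' \to^*_Z y$, where $x'$ and $y'$ are $S$-inner. The unused part $\lambda'$ of $\lambda$ is non-negative, and $y' = x' + M\lambda'$.

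By convexity, there is $\rho > 0$ such that $z + v \in Z$ for all $z$ on the segment $[x',y']$ and all $v \in \spn S$ of norm at most $\rho$. Let $\pi$ have Parikh image $\lambda'$. The schedule $(\frac{1}{N}\pi)^N$ leads from $x'$ to $y'$, and it deviates from the segment by vectors of $\spn S$ of norm $O(1/N)$. So it stays in $Z$ for large $N$.
\end{IEEEproof}

\begin{proposition}\label{prop:reach}
In polynomial time, one can build support formulas stating that $\supp\lambda$ is fireable from $x$; that it is fireable to $y$; and that $x \to^*_Z y$ holds with Parikh image $\lambda$.
\end{proposition}

\begin{IEEEproof}
Let $M = \{m_1,\ldots,m_n\}$. The first formula assigns a non-negative duration to each of the $n^2$ positions of the word $(m_1 \cdots m_n)^n$. It requires that $x$ and the $n^2$ subsequent points lie in $Z$, and that the total time of each $m_j$ is positive iff $\lambda(m_j) > 0$. It is sound by convexity and complete by Lemma~\ref{lem:inner}. The second formula is symmetric, and Lemma~\ref{lem:bridge} gives the third.
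\end{IEEEproof}

\subsection{Expressing $\G Z \land \bigwedge_i \G\F X_i$ by a support formula}

\begin{example}
Let $M = \{(1,0),(0,1)\}$. From the origin, we can satisfy $\G\F(x_2 \geq 2x_1) \land \G\F(x_1 \geq 2x_2)$ by alternating the two modes for exponentially growing durations. The system has no cycle. No ultimately periodic schedule works either: it stays at bounded distance from a ray, and the direction of this ray violates one of the two inequalities.
\end{example}

We may assume that $k \geq 1$, by taking $X_1 = Z$ if needed. We also replace each $X_i$ with $X_i \cap Z$, so that $\overline{X_i} \subseteq \overline{Z}$ and $\rec X_i \subseteq \rec Z$. Fireability still refers to $Z$.

\begin{proposition}\label{prop:rec}
We have $x \models_M \G Z \land \bigwedge_{i=1}^k \G\F X_i$ iff there are sets $\emptyset \neq D \subseteq S \subseteq M$ and vectors $\lambda_i,\mu_i,r_i \in \Rn^M$ such that the following holds for all $i,j \in [1..k]$, where $p_i = x + M\lambda_i$ and $q_i = x + M\mu_i$:
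\begin{enumerate}
\item[(a)] $x \to^*_Z p_1$, and $S$ is fireable from and to $p_i$;
\item[(b)] $p_i \in X_i$, $q_i \in \overline{X_i}$ and $Mr_i \in \rec X_i$;
\item[(c)] $\mu_i \geq \lambda_i$, $\supp(\mu_i - \lambda_i) = S$ and $\supp r_i = D$;
\item[(d)] $\mu_i$ and $\mu_j$ agree outside $D$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
$\Leftarrow$) For $t \in (0,1]$ and $s \geq 0$, let
\[
\nu_i(t,s) = t\lambda_i + (1-t)\mu_i + s r_i,
\]
and let $z_i(t,s) = x + M\nu_i(t,s)$. By (b) and~\eqref{eq:mix}, we have $z_i(t,s) \in X_i$. Again by~\eqref{eq:mix}, the map $p \mapsto tp + (1-t)q_i + sMr_i$ sends $Z$ into $Z$. It sends $p_i$ to $z_i(t,s)$, and an execution of a schedule $\pi$ to an execution of $t\pi$. Hence $S$ is fireable from and to $z_i(t,s)$.

Given $i,j,t$ and $s$, consider $\kappa = \nu_j(t',s') - \nu_i(t,s)$.
\begin{itemize}
\item Outside $S$, it vanishes by (c) and (d).
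\item For $m \in S \setminus D$, it equals $t(\mu_i - \lambda_i)(m) - t'(\mu_j - \lambda_j)(m)$, which is positive for small $t' > 0$.
\item On $D$, it is at least $1$ for large $s'$.
\end{itemize}
So we can choose $t'$ and $s'$ such that $\kappa \geq 0$ has support $S$ and sum at least $1$. By Lemma~\ref{lem:bridge}, a schedule of duration at least $1$ leads within $Z$ from $z_i(t,s)$ to $z_j(t',s')$. We first go from $x$ to $p_1 = z_1(1,0)$, and then visit $X_1,\ldots,X_k$ cyclically in this way. The resulting schedule is non-Zeno.

$\Rightarrow$) Take a satisfying schedule with execution $\sigma$, and let $\nu_\tau$ be its Parikh image up to time $\tau$. Let $S$ be the set of modes used at arbitrarily late times. Let $D \subseteq S$ be the set of modes $m$ with $\nu_\tau(m) \to \infty$. It is nonempty because the schedule is non-Zeno. For $m \notin D$, let $\ell(m) = \lim_{\tau \to \infty} \nu_\tau(m)$.

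Let $\tau_0$ be a time after which only modes of $S$ are used. Choose $\tau_i > \tau_0$ such that $\sigma(\tau_i) \in X_i$ and all modes of $S$ are used between $\tau_0$ and $\tau_i$. Let $\lambda_i = \nu_{\tau_i}$. Then (a) holds and $p_i \in X_i$. Moreover, $\lambda_i$ equals $\ell$ outside $S$, and is strictly below $\ell$ on $S \setminus D$.

For $K \geq 0$, consider the closed polyhedron
\[
P_K = \{\nu \in \Rn^M : x + M\nu \in \overline{X_i},\ \nu \geq K \text{ on } D\}.
\]
It contains $\nu_\tau$ for every sufficiently late time $\tau$ with $\sigma(\tau) \in X_i$. Its projection onto the coordinates outside $D$ is again a closed polyhedron, and so contains the limit $\ell$. Thus the polyhedron
\[
Q = \{\nu \in P_0 : \nu = \ell \text{ outside } D\}
\]
meets every $P_K$. We pick $\mu_i \in Q$ strictly above $\lambda_i$ on $D$.

Each coordinate $m \in D$ is unbounded above on $Q$, so $Q$ has a recession direction that is positive on $m$. Let $r_i$ be the sum of these directions. Every recession direction $r$ of $Q$ is non-negative, vanishes outside $D$, and satisfies $Mr \in \rec X_i$. Therefore (b), (c) and (d) hold.
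\end{IEEEproof}

Conditions (a)--(c) are preserved when the vectors $r_j$ are multiplied by a positive constant. Hence (d) may be replaced with the linear constraints $\mu_i \leq \mu_j + r_j$. The sets $S$ and $D$ need not be guessed. We only state that all $\mu_i - \lambda_i$ have the same support, that all $r_i$ have the same support, that the latter is contained in the former, and that $\sum_m r_1(m) > 0$. Together with Proposition~\ref{prop:reach}, this gives a support formula of polynomial size with free variable $x$.

\subsection{Model checking linear formulas}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
We build a support formula $\Phi_\psi(x)$ equivalent to $x \models_M \psi$ by induction on $\psi$. The base case has just been treated. For $Z \land \psi$, we take $x \in Z \land \Phi_\psi(x)$. For $Z \U (Z \land \psi)$, we take $\exists y : x \to^*_Z y \land \Phi_\psi(y)$, using Proposition~\ref{prop:reach}. The construction takes polynomial time, and Proposition~\ref{prop:logic} applies.
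\end{IEEEproof}

\section{NP-complete fragments}\label{sec:np}

Call a formula \emph{guarded} if it is built from zones and negated zones with $\land,\lor,\F,\G$, and if the closest temporal operator above each $\lor$ and each $\neg$, when there is one, is $\F$. All formulas of $\LTL(\F,\G,\land)$ and $\LTL(\F,\land,\lor)$ are guarded. Since $\LTL(\F,\land)$ is NP-hard for closed bounded zones~\cite{BOS23}, the following result proves item 2 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:np}
Model checking guarded formulas over arbitrary zones is in NP.
\end{theorem}

\begin{IEEEproof}
\emph{Removing $\neg$ and $\lor$.} We replace each $\neg Z$ with a disjunction of half-spaces, or with the empty zone if $Z$ has no constraint. A \emph{resolution} of a formula replaces every disjunction with one of its arguments. Each resolution of $\varphi$ implies $\varphi$. We claim that every execution $\sigma \models \varphi$ satisfies some resolution.

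Let $\F\psi$ be minimal among the subformulas of this shape that contain a disjunction. By guardedness and minimality, no disjunction of $\psi$ is below a temporal operator of $\psi$. So $\F\psi$ is equivalent to the disjunction of the formulas $\F\psi'$, where $\psi'$ ranges over the resolutions of $\psi$. On $\sigma$, each $\F\psi'$ holds on an initial segment of $\Rn$. These finitely many segments are nested, so some $\F\psi'$ holds at exactly the same times as $\F\psi$. We substitute it and repeat. The disjunctions that remain are below no temporal operator, and we resolve them according to their values at time $0$. This proves the claim, and the algorithm guesses a resolution.

\emph{Flattening.} Every subformula can now be written as $\theta = Z \land \bigwedge_i \G\varphi_i \land \bigwedge_j \F\psi_j$. The set of times at which $\G\varphi_i$ holds is upward closed, and that of $\F\psi_j$ is downward closed. So the following equivalences of~\cite{BOS23} hold for arbitrary zones:
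\begin{align*}
\G\theta &\equiv \G Z \land \textstyle\bigwedge_i \G\varphi_i \land \bigwedge_j \G\F\psi_j, \\
\G\F\theta &\equiv \G\F Z \land \textstyle\bigwedge_i \F\G\varphi_i \land \bigwedge_j \G\F\psi_j.
\end{align*}
We apply them from the root downwards, visiting each subformula once. The result is built with $\land$ and $\F$ from \emph{blocks} of the form $Z$, $\G Z$ and $\G\F Z$.

\emph{Ordering.} View this formula as a tree whose nodes are the root and the occurrences of $\F$ outside blocks. After intersecting zones, each node $v$ carries one block $A_v$, one block $\G B_v$, and some blocks $\G\F X$. Let $\mathcal{X}$ collect the zones $X$ of the latter over all nodes. An execution satisfies the formula iff it satisfies $\G\F X$ for all $X \in \mathcal{X}$, and there are times $\tau_v$, zero at the root and non-decreasing along branches, such that $A_v \land \G B_v$ holds at $\tau_v$.

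We guess an enumeration $v_0,\ldots,v_n$ of the nodes in which parents precede children. Let $Z_j = B_{v_0} \cap \cdots \cap B_{v_j}$ and
\begin{align*}
\chi_n &= A_{v_n} \land \G Z_n \land \textstyle\bigwedge_{X \in \mathcal{X}} \G\F X, \\
\chi_j &= A_{v_j} \land \bigl(Z_j \U (Z_j \land \chi_{j+1})\bigr) \quad \text{for } j < n.
\end{align*}
The formula $\chi_0$ holds iff the condition above holds with $\tau_{v_0} \leq \cdots \leq \tau_{v_n}$. It is linear, so we check it in polynomial time by Theorem~\ref{thm:linear}.
\end{IEEEproof}

\section{Undecidable fragments}\label{sec:undec}

A \emph{rule} over $\R^k$ is a triple $(P,h,\delta)$. It consists of a zone $P$ called the \emph{guard}, a rational affine function $h$ that is non-negative on $P$, and a vector $\delta \in \mathbb{Q}^k$. Writing $\hat h$ for the linear part of $h$, we require that $1 + \hat h(\delta) \neq 0$. If $x \in P$ and $h(x) > 0$, then the rule leads from $x$ to $x + h(x)\delta$ at \emph{cost} $h(x)$. A \emph{run} of a finite set of rules is a sequence of consecutive applications, and its cost is the sum of their costs.

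\subsection{From affine rules to MMS}

Fix rules $(P_j,h_j,\delta_j)$ for $j \in [1..r]$. We write the points of $\R^{k+2}$ as $(x,w)$ with $w \in \R^2$. To apply rule $j$, the component $w$ travels around a triangle that lies in a sector reserved for $j$.

Let $N \geq 2r$ be an integer, fixed below. Let $\gamma(t) = (t,t^2)$ and $s_j = N + 2j - 1$. We set $a_j = \gamma(s_j)$ and $b_j = \gamma(s_j+1)$, and we let $K_j$ be the cone spanned by $a_j$ and $b_j$. Distinct cones meet only at the origin. The vectors $a_j$, $b_j$ and $b_j - a_j$ have slopes $s_j$, $s_j+1$ and $2s_j+1$. Since $N \geq 2r$, these $3r$ vectors are pairwise non-parallel.

Let $n_j$ be the linear form on $\R^2$ with $n_j(a_j) = n_j(b_j) = 1$. We have
\[
n_j(\gamma(t)) = 1 - \frac{(t-s_j)(t-s_j-1)}{s_j(s_j+1)}.
\]
For $l \neq j$, it follows that $n_j(a_l)$ and $n_j(b_l)$ lie in the open interval $(1 - 4r^2/N^2,\,1)$. We choose $N$ so large that this interval contains none of the numbers $-\hat h_j(\delta_l)$. Together with $1 + \hat h_j(\delta_j) \neq 0$, this gives, for all $j$ and $l$,
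\begin{equation}\label{eq:generic}
n_j(a_l) > 0 \quad\text{and}\quad n_j(b_l) + \hat h_j(\delta_l) \neq 0.
\end{equation}

Rule $j$ contributes three modes and three zones. In each zone, $x$ ranges over $P_j$ and $t$ over $[0,h_j(x)]$:
\begin{align*}
m_{3j-2} &= (0,\,a_j), \\
Z_{3j-2} &= \{(x,\ t a_j)\}, \\
m_{3j-1} &= (0,\,b_j - a_j), \\
Z_{3j-1} &= \{(x,\ h_j(x)a_j + t(b_j - a_j))\}, \\
m_{3j} &= (\delta_j,\,-b_j), \\
Z_{3j} &= \{(x + t\delta_j,\ (h_j(x) - t)b_j)\}.
\end{align*}
These sets are affine images of zones, so they are computable zones. They are closed and bounded if $P_j$ is. The \emph{loop} for an application of rule $j$ at $x$ uses $m_{3j-2}$, $m_{3j-1}$ and $m_{3j}$ in turn, each for time $h_j(x)$. It leads from $(x,0)$ to $(x + h_j(x)\delta_j,0)$ through the three zones in order, and has $w \neq 0$ in between. Its duration is three times the cost. Let
\[
W = (\R^k \times \{0\}) \cup Z_1 \cup \cdots \cup Z_{3r}.
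\]

\begin{proposition}\label{prop:loops}
An execution from $(x,0)$ stays in $W$ on $[0,\tau]$ iff, on this interval, it follows the loops of a run from $x$, the last loop being possibly unfinished.
\end{proposition}

\begin{IEEEproof}
Loops stay in $W$. For the converse, we first show that each $Z_i$ lies in a hyperplane to which no mode other than $m_i$ is parallel. For $Z_{3j-2}$ and $Z_{3j}$, take $\R^k \times \R a_j$ and $\R^k \times \R b_j$, and recall that the $w$-components of the modes are pairwise non-parallel. For $Z_{3j-1}$, take the hyperplane $n_j(w) = h_j(x)$. The modes $m_{3l-2}$ and $m_{3l}$ are not parallel to it by~\eqref{eq:generic}. Neither is $m_{3l-1}$ for $l \neq j$, since the kernel of $n_j$ is spanned by $b_j - a_j$. Finally, no mode is parallel to $\R^k \times \{0\}$.

Consequently, a step with mode $m_i$ that stays in $W$ has all but finitely many of its points in $Z_i$. By continuity, a step that uses a mode of rule $j$ satisfies $w \in K_j$ throughout. It also satisfies the following throughout:
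\begin{itemize}
\item for $m_{3j-2}$: $x \in P_j$ and $w = ta_j$ with $0 \leq t \leq h_j(x)$ (note that $x$ is constant);
\item for $m_{3j-1}$: $n_j(w) = h_j(x)$;
\item for $m_{3j}$: $w \in \Rn b_j$.
\end{itemize}

At a point $(x,0)$, the modes $m_{3j-1}$ and $m_{3j}$ would leave $K_j$. So the execution uses some $m_{3j-2}$, with $x \in P_j$ and $h_j(x) > 0$. While $w \in K_j \setminus \{0\}$, only modes of rule $j$ can be used. At $w = ta_j$ with $0 < t < h_j(x)$, the conditions allow only $m_{3j-2}$. At $w = h_j(x)a_j$, and in the interior of $K_j$, they allow only $m_{3j-1}$. This brings the execution to $(x,h_j(x)b_j)$. From the ray of $b_j$, mode $m_{3j-1}$ would leave $K_j$, so only $m_{3j}$ can be used until $w = 0$. This is the loop of rule $j$, and we conclude by induction on the number of steps.
\end{IEEEproof}

We can also describe $W$ without disjunction. Let $B \subseteq \R^k$ be a zone that contains all points of the runs under consideration. Let $H = B \times \{0\}$ and
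\[
\theta = Z_1 \U (Z_2 \U (\cdots \U (Z_{3r} \U H) \cdots)).
\]
Whenever $\theta$ holds, the current point is in $W$. Conversely, $\theta$ holds at every time of a completed loop. Indeed, the loop traverses three consecutive zones and ends in $H$, and the other zones can be skipped because $\psi'$ implies $\psi \U \psi'$. Proposition~\ref{prop:loops} therefore gives the following.

\begin{proposition}\label{prop:formulas}
Let $M = \{m_1,\ldots,m_{3r}\}$, and let $T \subseteq \R^k$ be a zone.
\begin{enumerate}
\item Some run from $x$ reaches $T$ iff $(x,0) \models_M \theta \U (T \times \{0\})$.
\item Some run from $x$ has infinite cost iff $(x,0) \models_M \G\theta$ iff $(x,0) \models_M \G(Z_1 \lor \cdots \lor Z_{3r})$.
\end{enumerate}
\end{proposition}

\subsection{From stack machines to affine rules}

A \emph{stack machine} has finitely many states and two stacks, each holding a word of $\{0,2\}^*0^\omega$. An instruction $e = (p,o,q)$ leads from state $p$ to state $q$ and performs an operation $o$. This operation pushes a digit $c$ on stack $i$, or pops $c$ from stack $i$ provided that $c$ is on top, or \emph{pads} stack 1 by pushing any finite number of zeros. Without padding, these machines simulate Turing machines in the usual way.

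\begin{lemma}\label{lem:machines}
There is a stack machine for which reaching a certain state from a given configuration is $\Sigma^0_1$-hard. There is a stack machine for which having an infinite computation from a given configuration is $\Sigma^1_1$-hard.
\end{lemma}

\begin{IEEEproof}
For the first claim, simulate a universal Turing machine. For the second, there is a uniformly computable family of trees $T_n \subseteq \mathbb{N}^*$ such that the set of $n$ for which $T_n$ has an infinite branch is $\Sigma^1_1$-complete~\cite[Ch.~16]{Rog67}. The machine stores $n$ and a sequence $u$, initially empty. In each round, it pushes $2$ on stack 1, pads, and counts the zeros above that digit to obtain a number $a$. It then decides whether $ua \in T_n$. If so, it replaces $u$ with $ua$, and otherwise it stops. Every round terminates, so an infinite computation exists iff $T_n$ has an infinite branch.
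\end{IEEEproof}

We number all states and instructions with distinct natural numbers. Let $B_{i,j} = [2i,2i+1] \times [2j,2j+1]$. A point $x \in B_{i,j}$ has \emph{local coordinates} $y = x - (2i,2j)$. We encode a configuration with state $p$ by the point of $B_{p,p}$ whose local coordinates are the two stack contents, read as ternary fractions with the top digit first.

An instruction $e = (p,o,q)$ gives four rules, which move the point along
\[
B_{p,p} \to B_{e,p} \to B_{e,e} \to B_{q,e} \to B_{q,q}.
\]
Each rule has its source box as guard and preserves the local coordinates, with two exceptions.
\begin{itemize}
\item If $o$ pushes $c$ on stack $i$, then the $i$-th rule replaces $y_i$ with $(y_i + c)/3$.
\item If $o$ pops $c$ from stack $i$, then the $i$-th rule replaces $y_i$ with $3y_i - c$, and its guard also requires $3y_i - c \in [0,1]$. On encodings, this holds iff $c$ is on top.
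\end{itemize}
If $o$ pads, we add a fifth rule with guard $B_{e,e}$ that replaces $y_1$ with $y_1/3$.

Every rule changes a single coordinate, by a map $x_i \mapsto \alpha x_i + \beta$ with $\alpha \in \{1/3,1,3\}$, and moves it in a single direction on its guard. Let $\delta$ be the unit vector of this direction, and let $h$ be the distance moved. Then $h$ is affine on the guard and $1 + \hat h(\delta) = \alpha \neq 0$, as required. All guards are closed and bounded.

\begin{lemma}\label{lem:encode}
Let $x$ encode a configuration. The machine can reach state $q$ iff some run from $x$ reaches $B_{q,q}$. It has an infinite computation iff some run from $x$ has infinite cost.
\end{lemma}

\begin{IEEEproof}
The boxes are pairwise disjoint, and the three intermediate boxes of $e$ are distinct and belong to no other instruction. So the portions of a run between consecutive visits to state boxes $B_{p,p}$ correspond exactly to steps of the machine. Each such portion costs at least $1$. An infinite run that visits state boxes finitely often eventually repeats a fifth rule forever. The cost of this repetition is the total decrease of $y_1$, which is at most $1$. Hence a run has infinite cost iff it visits state boxes infinitely often.
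\end{IEEEproof}

\subsection{Lower and upper bounds}

\begin{IEEEproof}[Proof of items 3 and 4 of Theorem~\ref{thm:main}]

\emph{Lower bounds.} We apply Proposition~\ref{prop:formulas} with $k = 2$ to the rules of the two machines of Lemma~\ref{lem:machines}. For $B$ we take a closed square that contains all boxes in use. Each machine gives a fixed MMS of dimension four and fixed closed bounded zones. By Lemma~\ref{lem:encode}, the formula $\theta \U (B_{q,q} \times \{0\})$ makes $\LTL(\U)$ hard for $\Sigma^0_1$.

Let $X$ be a set of item 4. If it contains $\U$, then it contains $\G$ or $\neg$. If it contains $\neg$ but not $\U$, then it contains $\land$ or $\lor$. If it contains neither $\U$ nor $\neg$, then it contains both $\G$ and $\lor$. So $\LTL(X)$ contains one of
\begin{gather*}
\G\theta, \qquad \neg(\true \U \neg\theta), \qquad \G\textstyle\bigvee_i Z_i, \\
\neg\F\neg\textstyle\bigvee_i Z_i, \qquad \neg\F\bigwedge_i \neg Z_i, \qquad \G\neg\bigwedge_i \neg Z_i.
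\end{gather*}
Each of them is equivalent to $\G\theta$ or to $\G\bigvee_i Z_i$, and so is $\Sigma^1_1$-hard to check.

\emph{Membership in $\Sigma^1_1$.} By Lemma~\ref{lem:buchi}, we have $x \models_M \varphi$ iff there are infinite sequences of modes, positive real durations, pairs of cells $(c_i,c_i')$ and states of $\mathcal{A}_\varphi$ with the following properties. The durations have an infinite sum. The $i$-th step starts in $c_i$, has its midpoint in $c_i'$, and has both endpoints in $\overline{c_i'}$; by~\eqref{eq:mix}, the last two conditions say that its interior lies in $c_i'$. The states form an accepting run on the pairs of cells. These properties are arithmetical in a function $\mathbb{N} \to \mathbb{N}$ that encodes the sequences, with reals given by rational approximations.

\emph{Membership in $\Sigma^0_1$.} Let $\varphi \in \LTL(\U,\F,\land,\lor)$ and let $\sigma$ be an execution. We claim that for each $T \geq 0$ there is $T' \geq T$ such that every execution that agrees with $\sigma$ on $[0,T']$ satisfies $\varphi$ at all times $\tau \leq T$ at which $\sigma$ does.

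We use induction on $\varphi$. The only nontrivial case is $\varphi = \psi \U \psi'$, which also covers $\F$. It suffices to find $T_1 \geq T$ such that each of these times $\tau$ has a witness at most $T_1$, and then to apply the induction hypothesis to $\psi$ and $\psi'$ with $T_1$. If $T_1 = T$ does not work, let $T_1 > T$ be a witness for one such time. Then $\psi$ holds on $[T,T_1)$ and $\psi'$ holds at $T_1$. If any $\tau \leq T$ has a witness beyond $T$, then $\psi$ holds on $[\tau,T]$, and so $T_1$ is a witness for $\tau$ as well. This proves the claim.

With $T = 0$, we see that $x \models_M \varphi$ iff $\varphi$ is satisfied by a schedule that uses a single mode after finitely many steps. Fix the modes of these steps and the final mode. Then ``$\sigma(\tau) \in Z$'' is a formula of linear real arithmetic in $\tau$ and the durations. So the existence of durations with $\sigma \models \varphi$ is a sentence of this decidable theory. Enumerating the finite sequences of modes gives a semi-decision procedure.
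\end{IEEEproof}

\section{Low dimensions}\label{sec:low}

\subsection{Dimension two}

We use the following result of Bergstr\"a\ss er et al.~\cite{BGLZ24}. Given an existential formula $R(u,v)$ of linear real arithmetic, it is decidable whether there are pairwise distinct vectors $u_0,u_1,\ldots$ such that $R(u_i,u_j)$ holds for all $i < j$. Distinctness can be dropped by adding an unconstrained coordinate.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:plane}]
By adding a constant coordinate, we may assume that $d = 2$. A cell is then a \emph{vertex}, an \emph{edge} or a \emph{face}, according to its dimension. Faces are open, and the closure of an edge adds only vertices to it. Let $V$ be the number of vertices. Let $\mathcal{A}_\varphi$ have states $Q$, transitions $\Delta$ and initial state $q_0$.

A \emph{configuration} is a pair $(q,y) \in Q \times \R^2$. A \emph{move} along a transition $(q,(c,c'),q')$ leads from $(q,y)$, where $y \in c$, to $(q',z)$. It consists of a nonempty finite schedule from $y$ to $z$ whose execution is in $c'$ at all times except possibly the first and the last. We call $c'$ the cell of the move. By Lemma~\ref{lem:buchi}, $x \models_M \varphi$ holds iff some infinite path of moves from $(q_0,x)$ has infinite duration and visits accepting states infinitely often.

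After splitting steps, a move consists of one step from $y \in \overline{c'}$ to some $y' \in c'$, a schedule witnessing $y' \to^*_{c'} z'$, and one step from $z'$ to $z \in \overline{c'}$. Conversely, any such sequence with $y \in c$ is a move by~\eqref{eq:mix}. So moves and their durations are definable in existential linear real arithmetic by Proposition~\ref{prop:reach}.

A finite path can be shortened in three ways.
\begin{enumerate}
\item Suppose that two moves use the same transition, whose cell $c'$ is a face. Pick a time strictly inside each move. Both corresponding points lie in the open set $c'$, so every set of modes is fireable from and to them within $c'$. By Lemma~\ref{lem:bridge}, the schedule between them can be replaced with one that stays in $c'$ and has the same Parikh image. The two moves and those in between become a single move.

\item Suppose that two moves use the same transition, whose cell $c'$ is an edge. Suppose also that between them there is no move in a face and no configuration at a vertex. Any two consecutive moves of this stretch meet at a point that is not a vertex and lies in the closure of both of their cells. So their cells are the same edge, which contains that point. The whole stretch is thus a single move in $c'$.

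\item If the same configuration at a vertex occurs twice strictly inside the path, we delete the cycle in between.
\end{enumerate}

A path that cannot be shortened has at most $|\Delta|$ moves in faces and at most $|Q|V$ inner configurations at vertices. These cut the path into at most $|\Delta| + |Q|V + 1$ stretches, each with at most $|\Delta|$ moves. So its length has a computable bound. Operations 1 and 2 preserve the duration and create no new configuration. Therefore, the two following relations are effectively definable in existential linear real arithmetic:
\begin{itemize}
\item $u \to^+ v$: some nonempty path leads from $u$ to $v$;
\item $u \Rightarrow v$: some path of duration at least $1$, with no configuration at a vertex, leads from $u$ to $v$.
\end{itemize}

Let $R(u,v)$ state that the state of $u$ is accepting, that $(q_0,x) \to^+ u$, and that either $u \Rightarrow v$, or $u = v$ and $u \to^+ u$. We claim that $x \models_M \varphi$ iff some sequence $u_0,u_1,\ldots$ satisfies $R(u_i,u_j)$ for all $i < j$. The theorem then follows from~\cite{BGLZ24}.

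$\Leftarrow$) A path of duration at least $1$ leads from each $u_i$ to $u_{i+1}$, since a cycle has positive duration and can be repeated. We concatenate these paths after a path to $u_0$.

$\Rightarrow$) Take an accepting path of infinite duration. If some configuration at a vertex occurs infinitely often, then an accepting configuration $u$ lies between two of its occurrences. So $u \to^+ u$, and the constant sequence $u$ works. Otherwise, as there are finitely many configurations at vertices, the path eventually avoids them all. From then on, we pick accepting configurations that are at least one time unit apart.
\end{IEEEproof}

\subsection{Dimension three}

Let $f \colon [0,1) \to [0,1)$ be affine on each interval of a finite partition, with rational endpoints, rational coefficients and nonzero slopes. Its \emph{reachability problem} asks, for rational $s,t \in [0,1)$, whether $f^n(s) = t$ for some $n \geq 0$.

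\begin{proposition}
This problem reduces to model checking $\LTL(\U)$ in dimension three, with bounded zones.
\end{proposition}

\begin{IEEEproof}
For each interval of the partition, take the rule with this guard, $\delta = 1$ and $h(x) = f(x) + 2 - x$. Here $1 + \hat h(\delta)$ is the slope of $f$. Add the rule with guard $[2,3)$, $\delta = -1$ and $h = 2$. Some run from $s$ reaches $t$ iff $t$ is in the orbit of $s$. Apply Proposition~\ref{prop:formulas} with $k = 1$, $B = [0,3]$ and $T = \{t\}$.
\end{IEEEproof}

\section{Conclusion}

Unbounded zones and strict inequalities do not increase the complexity of any syntactic fragment of LTL over MMS. Every fragment is complete for P, NP, $\Sigma^0_1$ or $\Sigma^1_1$. The undecidable fragments attain their degree in dimension four, and all fragments are decidable in the plane.

Decidability in dimension three remains open, as does the exact complexity in the plane. The other extensions proposed in~\cite{BOS23}, namely timed operators and the optimization of schedules, are not addressed here.

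\end{document}
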